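\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\aS}{\alpha_{\mathrm S}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ED}{E^{\mathrm D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hydrogen beyond the test electron approximation]{On relativistic hydrogen and hydrogenic ions\\ beyond the test electron approximation}
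\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a rigorous, Poincar\'e-covariant quantum theory of hydrogenic ions in which the electron and the point nucleus are both dynamical Dirac particles. It is based on the two-body Dirac equations of Crater, Van Alstine and Sazdjian with Todorov's electromagnetic interaction. These equations depend nonlinearly on the total mass, and their conserved form has an indefinite kernel. For all masses $m<M$ and all $Z\aS<\frac12$ we prove that this form is nevertheless positive definite on the positive-energy solutions, that these solutions are complete, and that they carry a unitary representation of the Poincar\'e group. The bound $\frac12$ is sharp. The bound states correspond one-to-one to Sommerfeld's levels with the nuclear spin added. As $m/M\to0$ we obtain Sommerfeld's formula with the recoil term and Breit's hyperfine splitting, unexpanded in $Z\aS$. As $Z\aS\to0$ we obtain Bohr's formula with the reduced mass and the full correction of order $(Z\aS)^4$, uniformly in the mass ratio. Gravity and radiative corrections are not included.
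\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of Affairs}

In Schr\"odinger's theory it costs nothing to let the nucleus of a hydrogenic ion move. Put $\hbar=c=1$, let $m$ and $M$ be the masses of electron and nucleus, and let $g:=Z\aS$, where $Z$ is the nuclear charge number and $\aS\approx1/137.036$. The center of mass separates, and the energies of the ion at rest are Bohr's,
\begin{equation}\label{Bohr}
w_n^{\mathrm{Bohr}}=m+M-\frac{\mu g^2}{2n^2},\qquad \mu:=\frac{mM}{m+M},\qquad n\in\mathbb N.
\end{equation}

The rigorous relativistic theory of the spectrum instead treats the electron as a \emph{test particle} in the field of a fixed nucleus. In units of $m$, the Dirac--Coulomb eigenvalues are given by Sommerfeld's formula \cite{Thaller},
\begin{equation}\label{Somm}
\ED_{n\kappa}=\Big(1+\frac{g^2}{(n-|\kappa|+s_\kappa)^2}\Big)^{-1/2},\qquad s_\kappa:=\sqrt{\kappa^2-g^2}.
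\end{equation}
Here $\kappa\in\mathbb Z\setminus\{0\}$ and $n>l(\kappa)$, where $l(\kappa)=\kappa$ for $\kappa>0$ and $l(\kappa)=-\kappa-1$ for $\kappa<0$. The general-relativistic studies of Cohen and Powers \cite{CP}, of Kiessling, Tahvildar-Zadeh and Toprak \cite{KTT}, and of Kapengut et al.\ \cite{KKLT} make the same approximation.

For hydrogen the neglected effect is not the small one. Gravity changes the binding energies by a relative amount of about $10^{-39}$, and special relativity by about $\aS^2\approx5\cdot10^{-5}$, whereas $m/M\approx5\cdot10^{-4}$. The authors of \cite{KTT} close their paper by ranking the removal of the test electron approximation among the foremost open problems of rigorous relativistic quantum mechanics.

The oldest proposal, Breit's, adds an instantaneous potential to two free Dirac Hamiltonians. For the Coulomb potential, Deckert and Oelker \cite{DO} constructed a distinguished self-adjoint extension. That model, however, is not Lorentz covariant, and it lacks the magnetic forces responsible for the hyperfine structure. When Breit's magnetic terms are included, singularities appear at finite distance; see \cite{CWW}. Manifest covariance calls for a wave function with two time arguments, and there ordinary interaction potentials are inconsistent \cite{PT}.

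A way around this obstacle was found in the 1980s by Crater and Van Alstine \cite{CVA} and by Sazdjian \cite{Saz86}, building on work of Todorov \cite{Tod}. Their two Dirac equations for one two-time wave function are compatible because the interaction depends on the total momentum. The electromagnetic interaction in them has been obtained formally from Feynman diagrams \cite{JS}, and the evidence in its favor is good. Formal perturbation theory reproduces the QED spectrum through order $g^4$ \cite{CBWV,MSa}. The singlet levels for equal masses are known exactly \cite{VAC}, and the levels with $n\le3$ have been computed numerically \cite{CBWV}. The critical role of $g=\frac12$ was observed for positronium; see \cite{BCS}.

\subsection{Terra incognita}

All this leaves open whether the equations define a quantum theory. They do not have the form of an eigenvalue problem for a Hamiltonian, since the total mass enters the interaction nonlinearly. The ordinary $L^2$ product is not conserved. Sazdjian \cite{Saz88} constructed a conserved substitute, but for the electromagnetic interaction its kernel has negative eigenvalues at short distances, whatever the value of $g>0$. Lienert \cite{Lie} examined the equations from a mathematical point of view, found the existing analysis of positivity incomplete, and pointed out that basic questions about their solutions were unanswered.

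Are there states of negative norm? Are there spurious, deeply bound levels? Is every level of hydrogen present, and are the solutions complete? Do the exact masses have the expansions that the formal calculations suggest?

\subsection{This Paper}

We answer these questions for all $0<m<M$ and all $0<g<\frac12$, hence for $Z\le68$.

The conserved form is positive definite, and the solutions carry a unitary representation of the Poincar\'e group (Theorem~\ref{th:Hilbert}). The bound states carry exactly the quantum numbers of the spectroscopists (Theorem~\ref{th:levels}). Together with the scattering states they are complete, and none of them is redundant (Theorem~\ref{th:complete}). Their masses interpolate between \eqref{Bohr} and \eqref{Somm}, with the expected recoil and hyperfine terms (Theorem~\ref{th:asymp}). For $g\ge\frac12$ all states of total angular momentum zero disappear, so the range of $g$ cannot be enlarged. As far as we know, this is the first rigorous treatment of a manifestly covariant two-body equation for hydrogen with these properties.

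The equations, the conserved form and the limiting formulas all come from the physics literature. So do Todorov's effective energy variable and the idea of an eight-component equation in a mass-dependent length scale, which is used by Pilkuhn and coworkers \cite{HHP}. Our proofs rest on two further observations. First, the exact eight-component equation differs from the Dirac--Coulomb equation by a single non-symmetric term, and the same term is the source in a Klein--Gordon equation for the spin singlet component. The two defects cancel, which leaves a conservation law with a pointwise positive density. Second, an explicit indefinite quadratic form is monotone along solutions. This excludes spurious levels and yields completeness.

Section~\ref{sec:eq} introduces the equations and proves these two facts. Section~\ref{sec:main} contains the theorems and their proofs, and Section~\ref{sec:out} lists what remains open. The spin algebra is in Appendix~\ref{app:red}, and the asymptotics of the radial equations are in Appendix~\ref{app:ends}.

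\section{The covariant equations for an electron and a moving nucleus}\label{sec:eq}

\subsection{Equations, states, and the conserved form}

Particle 1 is the electron and particle 2 the nucleus. The wave function $\psi(x_1,x_2)\in\C^4\otimes\C^4$ satisfies
\begin{equation}\label{TBDE}
\begin{aligned}
(\gamma_1\cdot p_1-m)\cosh\Delta\;\psi+(\gamma_2\cdot p_2+M)\sinh\Delta\;\psi&=0,\\
(\gamma_2\cdot p_2-M)\cosh\Delta\;\psi+(\gamma_1\cdot p_1+m)\sinh\Delta\;\psi&=0.
\end{aligned}
\end{equation}
The signature is $(+,-,-,-)$, $p_j=i\partial/\partial x_j$, and
\[
\Delta=\tfrac14\,\gamma_1\cdot\gamma_2\,\ln h,\qquad h=1+\frac{2g}{\sqrt{(P\cdot x)^2-P^2x^2}},\qquad P=p_1+p_2,\quad x=x_1-x_2.
\]
This is the two-fermion version of \cite[(2.1), (3.5)]{MSb}, with Todorov's potential \cite[(5.10)]{MSa}. The system is Poincar\'e covariant. Since $P$ occurs in $\Delta$, a solution is by definition a superposition of solutions with a sharp value of $P$. We take $P$ future-directed, with total mass $w:=\sqrt{P^2}>M-m$. For free particles this says exactly that both have positive energy.

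In the rest frame of $P$, the system \eqref{TBDE} is equivalent \cite{MSb,CWW} to one equation for a function $\chi(\mathbf r)\in\C^{16}$ of the relative position:
\begin{equation}\label{rest}
H_0\chi=W(w)\chi,\qquad W(w):=w\Big(1+\frac{2g}{wr}\Big)^{(1-\boldsymbol\alpha_1\cdot\boldsymbol\alpha_2)/2},
\end{equation}
where $H_0=-i(\boldsymbol\alpha_1-\boldsymbol\alpha_2)\cdot\nabla+m\beta_1+M\beta_2$ and $r=|\mathbf r|$. Appendix~\ref{app:red} recalls the derivation.

A solution of \eqref{rest} on $\R^3\setminus\{0\}$ is \emph{admissible} if it is square integrable over bounded sets. It is a \emph{bound state} if it lies in $L^2(\R^3)$. No other boundary condition is imposed. The equation splits into \emph{channels}, labelled by the total angular momentum $J\in\{0,1,\dots\}$, its third component, and a sign $\eps=\pm1$ that fixes the parity. A \emph{wave packet} is a superposition $\int\chi_w\,dw$ of admissible solutions in one channel, with $\chi_w$ smooth in $w$ and zero outside a compact subset of $(m+M,\infty)$. A \emph{state} is a finite sum of bound states and wave packets. We identify it with the family $(\chi_w)$, which evolves in time by $\chi_w\mapsto e^{-iwt}\chi_w$.

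For admissible solutions with masses $w$ and $\tilde w$ put
\begin{equation}\label{form}
(\chi|\tilde\chi)_R:=\int_{r<R}\chi^\dagger\,\frac{W(\tilde w)-W(w)}{\tilde w-w}\,\tilde\chi\;d^3r,
\end{equation}
with $\partial_wW$ in place of the quotient if $\tilde w=w$. Extend this sesquilinearly to states, and let $(\cdot|\cdot):=\lim_{R\to\infty}(\cdot|\cdot)_R$. This is Sazdjian's form; cf.\ \cite[(3.14)]{MSb}. One eigenvalue of $\partial_wW$ is $1-4g^2/(wr)^2$, which tends to $-\infty$ as $r\searrow0$.

\subsection{The radial system}

We use the dimensionless quantities
\begin{equation}\label{vars}
E:=\frac{w^2-m^2-M^2}{2mM},\qquad \eta:=\frac{2mM}{m^2+M^2},\qquad \mathbf y:=\frac{mM}{w}\,\mathbf r,\qquad\rho:=|\mathbf y|.
\end{equation}
Thus $w=M\pm m$ corresponds to $E=\pm1$, and $0<\eta<1$. Further, let
\[
U:=\frac g\rho,\quad N_\pm:=E\mp1+U,\quad q:=\frac{\eta U}{1+\eta(E+U)},\quad \tau:=\frac{\eta}{1-\eps\eta},\quad L:=\sqrt{J(J+1)}.
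\]

\begin{prop}\label{prop:red}
Equation \eqref{rest} is equivalent to the following system for scalar fields $\phi_\pm(\mathbf y)$ and vector fields $\mathbf v_\pm(\mathbf y)$:
\begin{equation}\label{eight}
N_\pm\mathbf v_\pm=\curl\mathbf v_\mp+\nabla\phi_\mp,\qquad N_\pm\phi_\pm=-\dv\mathbf v_\mp+\frac q\rho\,\hat{\mathbf y}\cdot\mathbf v_\mp .
\end{equation}
In a channel with $J\ge1$ this becomes a system for $\Phi=(X,Y)$, with $X,Y\in\C^d$ and $d=2$:
\begin{equation}\label{rad}
X'=\frac{\sK}{\rho}X+N_{-\eps}Y,\qquad Y'=-\frac{\sK-q\sP}{\rho}\,Y-N_\eps X,
\end{equation}
where $\sK=\left[\begin{smallmatrix}1&-L\\-L&0\end{smallmatrix}\right]$ and $\sP=\left[\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right]$. For $J=0$ the same holds with $d=1$ and $\sK=\sP=1$.
\end{prop}

The proof is in Appendix~\ref{app:red}. We call $(\phi_+,\mathbf v_+)$ the \emph{large component}. The radial large and small components are
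\[
(F,G):=(X,Y)\ \text{ if }\eps=1,\qquad (F,G):=(Y,-X)\ \text{ if }\eps=-1 .
\]
In both cases \eqref{rad} gives
\begin{equation}\label{FG}
(F\cdot G)'=N_-\,G\cdot G-N_+\,F\cdot F+qF_1G_1/\rho .
\end{equation}
Here and below the dot is the bilinear product, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\R_+,d\rho)$.

We also consider \eqref{rad} for complex $E$ with $\re E>-1$, where $|q|\le1$ and $|1-q|\le1$, and for $\eta=0$, where $q=\tau=0$. The matrix $-\eps\sK$ has the eigenvalues
\begin{equation}\label{kappas}
\kappa=-\eps(J+1)\qquad\text{and, if }J\ge1,\qquad\kappa=\eps J .
\end{equation}
Its unit eigenvectors $e_\kappa$ can be chosen with first component $\sqrt{|\kappa|/(2J+1)}$. For $\eta=0$ the system therefore decouples into the radial Dirac--Coulomb equations
\[
F'=-\kappa F/\rho+N_-G,\qquad G'=\kappa G/\rho-N_+F .
\]

From now on $0<g<\frac12$, unless we say otherwise. A solution of \eqref{rad} is \emph{regular} if $\int_0^1|\Phi|^2\rho^{-2}d\rho<\infty$. The next lemma is proved in Appendix~\ref{app:ends}.

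\begin{lemm}\label{lem:ends} Let $\re E>-1$ and $0\le\eta<1$.
\begin{itemize}
\item[(a)] The regular solutions form a space of dimension $d$, holomorphic in $E$ and continuous in $(E,\eta)$. They are $O(\rho^\varsigma)$ at $0$ for some $\varsigma>\frac12$, locally uniformly in $E$. For real $E$ and $\eta>0$, $\Phi$ is regular if and only if $\chi$ is admissible.
\item[(b)] For $E\notin[1,\infty)$ the solutions that decay exponentially at $\infty$ form a space of dimension $d$, holomorphic in $E$ and continuous in $(E,\eta)$. All other solutions grow exponentially.
\item[(c)] For $E>1$ let $k=\sqrt{E^2-1}$ and $\vartheta=k\rho+(gE/k)\ln\rho$. Every solution has the form
\[
\Phi=\sum_\pm e^{\pm i\vartheta}\Big[\Big(\xi_\pm,\ \pm\frac{ik}{E+\eps}\,\xi_\pm\Big)+O(\rho^{-1})\Big],
\]
and $\Phi\mapsto(\xi_+,\xi_-)\in\C^{2d}$ is bijective. For fixed $\xi_\pm$ the remainders keep their order under $\partial_E$ and $\rho\partial_\rho$. The space $\{\xi_\mp=0\}$ is the limit of the decaying space at $E\pm i0$.
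\item[(d)] For $E=1$ no nonzero solution is square integrable at $\infty$.
\end{itemize}
\end{lemm}

We call $E$ an \emph{eigenvalue} if \eqref{rad} has a nonzero regular solution in $L^2$. By (b), the admissible solutions with $w<m+M$ that our definition of a state leaves out all grow exponentially.

\subsection{Two identities}

Define $\Pi:=Y+\tau\sP(X'-X/\rho)$ and
\[
[\Phi,\tilde\Phi]:=\Pi\cdot\tilde X-X\cdot\tilde\Pi .
\]
For regular solutions this bracket is $O(\rho^{2\varsigma-1})$, so it vanishes at $0$.

\begin{lemm}\label{lem:Green}
If $\Phi$ and $\tilde\Phi$ solve \eqref{rad} with parameters $E$ and $\tilde E$, then
\begin{equation}\label{Green}
[\Phi,\tilde\Phi]'=(\tilde E-E)\,\mathfrak n(\Phi,\tilde\Phi),\qquad
\mathfrak n(\Phi,\tilde\Phi):=\Phi\cdot\tilde\Phi+\tau\,(E+\tilde E+2U)\,X_1\tilde X_1 .
\end{equation}
In particular, all eigenvalues with $\re E\ge0$ are real.
\end{lemm}

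\begin{proof}
Differentiate the equation for $X_1$, insert \eqref{rad}, and use $N_\pm'=-U/\rho$. The terms with $X_2$ and $Y_2$ cancel, leaving
\[
X_1''=(L^2\rho^{-2}-N_+N_-)X_1+(qN_{-\eps}-U)Y_1/\rho .
\]
Since $\tau(U-qN_{-\eps})=q$ and $N_+N_-=(E+U)^2-1$, this gives the Klein--Gordon equation
\begin{equation}\label{KG}
\tau\Big[-X_1''+\big(L^2\rho^{-2}+1-(E+U)^2\big)X_1\Big]=qY_1/\rho .
\end{equation}
Put $\mathfrak d:=(qY_1\tilde X_1-\tilde qX_1\tilde Y_1)/\rho$. From \eqref{rad} and from \eqref{KG}, respectively,
\begin{align*}
(Y\cdot\tilde X-X\cdot\tilde Y)'&=(\tilde E-E)\,\Phi\cdot\tilde\Phi+\mathfrak d,\\
\tau(X_1'\tilde X_1-X_1\tilde X_1')'&=(\tilde E-E)\,\tau(E+\tilde E+2U)X_1\tilde X_1-\mathfrak d .
\end{align*}
The sum is \eqref{Green}. For the last claim, integrate \eqref{Green} for the pair $\bar\Phi,\Phi$, and note that $\mathfrak n(\bar\Phi,\Phi)\ge|\Phi|^2$ when $\re E\ge0$.
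\end{proof}

The second identity needs a weight. For $J\ge1$ let $\sS_0=-\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\omega=1$. For $J=0$ let $\sS_0=1$, and let $\omega>0$ be any function such that $\varpi:=-\rho\omega'/\omega$ satisfies $\re q\le\varpi\le1$. Two such functions are
\begin{equation}\label{weights}
\omega=\frac1\rho\qquad\text{and}\qquad\omega=1+\frac{\eta U}{1+\eta\re E}.
\end{equation}
Put $\sS=\omega\sS_0$ and $\varkappa=|L-\frac12|$. Thus $\varkappa=\frac12$ for $J=0$, and $\varkappa>0.914$ for $J\ge1$. For real $\delta$ let
\[
\cQ_\delta:=\tfrac12\big[(1-\eps\delta)\,\bar X\cdot\sS X-(1+\eps\delta)\,\bar Y\cdot\sS Y\big].
\]

\begin{lemm}\label{lem:mono}
If $\Phi$ solves \eqref{rad} and $\delta\im E=0$, then
\begin{equation}\label{mono}
\rho\,\cQ_\delta'=(1-\eps\delta)\,\mathfrak a+(1+\eps\delta)\,\mathfrak b+2\big(g+\rho(\re E-\delta)\big)\re\bar X\cdot\sS Y,
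\end{equation}
where
\begin{align*}
\mathfrak a&=L|X|^2-\re X_1\bar X_2,& \mathfrak b&=L|Y|^2-\re\,(1-q)Y_1\bar Y_2 &&(J\ge1),\\
\mathfrak a&=\omega(1-\tfrac\varpi2)|X|^2,& \mathfrak b&=\omega(1-\re q+\tfrac\varpi2)|Y|^2&&(J=0).
\end{align*}
In all cases $\mathfrak a\ge\varkappa\omega|X|^2$ and $\mathfrak b\ge\varkappa\omega|Y|^2$.
\end{lemm}

\begin{proof}
Differentiate and use \eqref{rad}. For $J\ge1$ one has $\sS_0(\sK-q\sP)=\left[\begin{smallmatrix}L&0\\q-1&L\end{smallmatrix}\right]$. The coefficient of the mixed term is $(1-\eps\delta)N_{-\eps}+(1+\eps\delta)\bar N_\eps=2(U+\re E-\delta)$. The lower bounds follow from $|1-q|\le1$ and from $\re q\le\varpi\le1$.
\end{proof}

\section{The mass operator for hydrogen and hydrogenic ions}\label{sec:main}

\subsection{The Hilbert space}

Let $\mathcal U_{w,J}$ be Wigner's irreducible positive-energy representation, with mass $w$ and spin $J$, of the covering group of the connected Poincar\'e group. Our first main theorem is the following.

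\begin{thm}\label{th:Hilbert} Let $0<m<M$ and $0<g<\frac12$.
\begin{itemize}
\item[(a)] Every bound state satisfies $m^2+M^2+2mM\sqrt{1-4g^2}\le w^2<(m+M)^2$.
\item[(b)] The form $(\cdot|\cdot)$ exists on all states, is conserved, and is positive definite. On the completion $\mathfrak h$ of the space of states, multiplication by $w$ defines a self-adjoint mass operator. On the orthogonal complement of the bound states its spectrum is $[m+M,\infty)$ and is absolutely continuous. The scattering matrix is unitary.
\item[(c)] The Poincar\'e group acts unitarily on the Hilbert space of solutions of \eqref{TBDE} obtained by boosting $\mathfrak h$. This representation is equivalent to
\[
\Big(\bigoplus_{\text{bound multiplets}}\mathcal U_{w,J}\Big)\ \oplus\ \big(\mathcal U_{m,1/2}\otimes\mathcal U_{M,1/2}\big).
\]
\end{itemize}
\end{thm}

We prepare the proof with three lemmas.

\begin{lemm}\label{lem:low}
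Every eigenvalue $E\in(-1,1)$ satisfies $E\ge\sqrt{1-g^2/\varkappa^2}$.
\end{lemm}

\begin{proof}
Take a real eigenfunction and $\delta=E$. If $J=0$, take the second weight in \eqref{weights}, so that $\varpi=q$. By Lemma~\ref{lem:mono},
\begin{equation}\label{QE}
\rho\,\cQ_E'\ge\omega\big[\varkappa(1-E)|F|^2+\varkappa(1+E)|G|^2-2g|F||G|\big].
\end{equation}
Both $\cQ_E$ and $\omega F\cdot G$ vanish at $0$ and at $\infty$. Hence the right side of \eqref{QE} cannot be a positive definite form, and so $\varkappa^2(1-E^2)\le g^2$. It remains to exclude $E\le0$.

Let $J=0$ and $E\le0$. By \eqref{FG}, $\rho(\omega FG)'\ge g\omega(G^2-F^2)$. Therefore
\[
\rho\Big(\cQ_E-\frac E{2g}\,\omega FG\Big)'\ge\omega\big[\tfrac12(F^2+G^2)-2g|FG|\big]>0,
\]
a contradiction.

Let $J\ge1$ and $E\le0$. The bound already proved gives $E<-0.83$, so $(1-E)\varkappa>1.67$. Put $t=1$ if $\eps=1$, and $t=1-q$ if $\eps=-1$. Dropping nonnegative terms in \eqref{mono} and \eqref{FG}, we get
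\[
\rho(\cQ_E+gF\cdot G)'\ge(1-E)\big(L|F|^2-tF_1F_2\big)-g^2|F|^2+g^2|G|^2+gG\cdot(2\eps\sS_0+q\sP)F .
\]
The sum of the last two terms is at least
\[
-\tfrac14|(2\eps\sS_0+q\sP)F|^2\ge-\tfrac54|F|^2+\eps qF_1F_2 .
\]
The total coefficient of $-F_1F_2$ is then $(1-E)t-\eps q$, which lies in $[0,1-E]$. Hence
\[
\rho(\cQ_E+gF\cdot G)'\ge\big[(1-E)\varkappa-g^2-\tfrac54\big]|F|^2\ge0.17\,|F|^2 .
\]
This forces $F=0$, and then $G=0$ by \eqref{rad}.
\end{proof}

For $E>1$ define a norm on $\C^d$ by $|\xi|_E^2:=\frac{k}{E+\eps}|\xi|^2+\tau k|\xi_1|^2$.

\begin{lemm}\label{lem:scatt}
For $E>1$, each of the maps $\Phi\mapsto\xi_\pm$ is a bijection from the regular solutions onto $\C^d$, and $|\xi_+|_E=|\xi_-|_E$. There is no eigenvalue $E\ge1$.
\end{lemm}

\begin{proof}
For regular $\Phi$, \eqref{Green} gives $[\bar\Phi,\Phi]\equiv0$. By Lemma~\ref{lem:ends}(c) this bracket tends to $-2i(|\xi_+|_E^2-|\xi_-|_E^2)$ at $\infty$. If one amplitude vanishes, so does the other, and then $\Phi=0$. The case $E=1$ is Lemma~\ref{lem:ends}(d).
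\end{proof}

\begin{lemm}\label{lem:norm}
A bound state and a wave packet in one channel have the respective norms
\begin{align}
(\chi|\chi)&=\frac{2w^3}{(mM)^3}\int_0^\infty\Big(|\Phi|^2+2\tau(E+U)|X_1|^2\Big)d\rho,\label{normB}\\
\Big(\int\chi_w\,dw\,\Big|\int\chi_w\,dw\Big)&=\frac{8\pi}{(mM)^2}\int w^2\,|\xi_+(w)|_E^2\,dw.\label{normC}
\end{align}
Different channels are orthogonal. Bound states are orthogonal to wave packets and to bound states of other masses.
\end{lemm}

\begin{proof}
Different channels are orthogonal on every sphere. Within a channel, the divergence theorem gives (Appendix~\ref{app:red})
\begin{equation}\label{flux}
(\tilde w-w)(\chi|\tilde\chi)_R=\frac{2w\tilde w}{(mM)^2}\Big[\frac{\tilde w}{w}\bar\Pi_1\tilde X_1-\frac w{\tilde w}\bar X_1\tilde\Pi_1+\bar\Pi_2\tilde X_2-\bar X_2\tilde\Pi_2\Big].
\end{equation}
Here $\Phi$ is evaluated at $\rho=mMR/w$, and $\tilde\Phi$ at $\tilde\rho=mMR/\tilde w$. Since bound states decay exponentially, the remaining orthogonality claims follow.

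Let $\Phi$ be a bound state. Embed it in an analytic family $\tilde\Phi$ of regular solutions, and differentiate \eqref{flux} at $\tilde w=w$. Derivatives that fall on the explicit factors or on $\tilde\rho$ give terms quadratic in $\Phi$ and its derivatives, and these vanish as $R\to\infty$. Since $dE/dw=w/(mM)$, the remaining term is $2w^3(mM)^{-3}[\bar\Phi,\partial_{\tilde E}\tilde\Phi]$. By \eqref{Green} this bracket equals $\int_0^\rho\mathfrak n(\bar\Phi,\Phi)$, which proves \eqref{normB}.

For a wave packet, insert Lemma~\ref{lem:ends}(c) in \eqref{flux}. The square bracket becomes a sum of four terms $A(w,\tilde w,R)\,e^{i(\pm\tilde\vartheta\pm\vartheta)}$. Each amplitude $A$ has compact support in $(w,\tilde w)$ and converges with its derivatives as $R\to\infty$. Moreover $\vartheta/R$ converges smoothly to $b(w)=mMk/w$, and $b'>0$ because $w=\sqrt{m^2+b^2}+\sqrt{M^2+b^2}$. With $\tilde\vartheta/R$ as the variable of integration, Dirichlet's integral gives, uniformly in $w$,
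\[
\mathrm{p.v.}\!\int\frac{A\,e^{\pm i(\tilde\vartheta-\vartheta)}}{\tilde w-w}\,d\tilde w\ \longrightarrow\ \pm i\pi A(w,w,\infty).
\]
The two terms with phases $\pm(\tilde\vartheta-\vartheta)$ have $A(w,w,\infty)=\mp2i|\xi_\pm|_E^2$, so they contribute $2\pi|\xi_\pm|_E^2$. The other two retain a factor $e^{\pm2i\vartheta}$, and their integrals over $w$ tend to zero by the Riemann--Lebesgue lemma. With Lemma~\ref{lem:scatt} this proves \eqref{normC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Hilbert}]
Part (a) follows from Lemmas~\ref{lem:low} and~\ref{lem:scatt}. In particular $E>0$ in \eqref{normB}, so Lemmas~\ref{lem:scatt} and~\ref{lem:norm} show that the form is positive definite and conserved. They also identify the continuum part of each channel of $\mathfrak h$ with $L^2((m+M,\infty);\C^d)$, where the mass acts by multiplication. The scattering matrix is the isometry $\xi_-\mapsto\xi_+$. This proves (b).

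For (c), let $\mathbb H$ be the hyperboloid of future unit vectors $\upsilon$, with its invariant measure, and let $\Lambda_\upsilon$ be the pure boost to $\upsilon$. By covariance, the solutions with momentum $w\upsilon$ are the images under $\Lambda_\upsilon$ of those at rest. A superposition $\int\Lambda_\upsilon\psi^{(\upsilon)}d\upsilon$ of boosted states thus defines an element of $L^2(\mathbb H;\mathfrak h)$, and this is the Hilbert space in (c). A translation by $a$ acts on it by the phase $e^{iw\upsilon\cdot a}$. A Lorentz transformation moves $\upsilon$ and applies a Wigner rotation to $\psi^{(\upsilon)}$. Both actions are unitary by (b) and the rotation invariance of \eqref{form}. This is Wigner's construction, so each multiplet of mass $w$ and spin $J$ in $\mathfrak h$ induces $\mathcal U_{w,J}$.

For $w>m+M$ there are two values of $\eps$, so spin $J$ occurs four times if $J\ge1$ and twice if $J=0$. These are its multiplicities in $L^2(\mathbb S^2)\otimes\C^2\otimes\C^2$, which is the rest-frame fiber of $\mathcal U_{m,1/2}\otimes\mathcal U_{M,1/2}$ at each mass $w>m+M$; see \cite{Joos}.
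\end{proof}

\subsection{The bound states}

\begin{thm}\label{th:levels}
Let $0<g<\frac12$ and fix a channel. For every $\eta\in[0,1)$ the eigenvalues in $(-1,1)$, repeated according to multiplicity, form an infinite sequence $E_1(\eta)\le E_2(\eta)\le\cdots$ that tends to $1$. Each $E_j$ is continuous on $[0,1)$.
\end{thm}

At $\eta=0$ these are the numbers \eqref{Somm} with $\kappa$ as in \eqref{kappas}. They are simple, since $|\kappa|-s_\kappa$ lies in $(0,1)$ and decreases strictly with $|\kappa|$. The theorem therefore labels the bound multiplets, for every mass ratio, one-to-one by the triples
\[
(n,\kappa,J),\qquad n>l(\kappa),\qquad J\in\{|\kappa|-1,\ |\kappa|\}.
\]
These are the levels of a Dirac electron of angular momentum $|\kappa|-\frac12$, coupled to a nuclear spin $\frac12$. We write $E_{n\kappa J}$ for the eigenvalues and $w_{n\kappa J}$ for the masses.

\begin{proof}[Proof of Theorem~\ref{th:levels}]
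\emph{Step 1: eigenvalues move continuously.} Near a point $(E_0,\eta_0)\in(0,1)\times[0,1)$, choose bases $\Phi^0_i$ and $\Phi^\infty_j$ of the regular and the decaying solutions, holomorphic in $E$ and continuous in $(E,\eta)$. The matrix $\mathsf W_{ij}=[\Phi_i^0,\Phi_j^\infty]$ does not depend on $\rho$. The bracket is nondegenerate on solutions, because $\Pi_1=(1+\tau N_{-\eps})Y_1-\tau LX_2/\rho$ and $1+\tau N_{-\eps}\ne0$. It vanishes on each of the two $d$-dimensional spaces. Hence the left and right kernels of $\mathsf W$ both represent the eigenspace.

Let $\Phi$ be an eigenfunction at $E_0$. Apply \eqref{Green} on $(0,1)$ and on $(1,\infty)$. It shows that $\partial_E\mathsf W$, paired with the left null vector representing $\bar\Phi$ and the right null vector representing $\Phi$, equals $-\int_0^\infty\mathfrak n(\bar\Phi,\Phi)<0$. So $\partial_E\mathsf W$ pairs the two kernels nondegenerately, and the order of the zero of $\det\mathsf W$ is the dimension of the eigenspace.

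By Lemma~\ref{lem:Green} there are no nonreal zeros, so the zeros are isolated. By Lemma~\ref{lem:low} there is no eigenvalue below $\sqrt{1-4g^2}$. If $e<1$ is not an eigenvalue for $\eta_0$, Hurwitz's theorem now shows that the number of eigenvalues below $e$ is finite, and constant for $\eta$ near $\eta_0$. It remains to show that there are infinitely many eigenvalues for each $\eta>0$.

\emph{Step 2: oscillation at infinity.} Let $N_0=E+\eta^{-1}+U$ and $\mathsf D=1+\tau N_{-\eps}\sP$, so that $\mathsf D=\mathrm{diag}(\tau N_0,1)>0$. In the variables $(X,\Pi)$, \eqref{rad} reads
\[
X'=\frac{\mathsf A}\rho X+N_{-\eps}\mathsf D^{-1}\Pi,\qquad
\Pi'=-\frac{\mathsf A^T}{\rho}\Pi-\Big(N_\eps-\frac{L^2}{N_0\rho^2}\Big)\mathsf DX,
\]
with $\mathsf A=\left[\begin{smallmatrix}1&-L/(\tau N_0)\\-L&0\end{smallmatrix}\right]$. For $J=0$ only the upper left entries are present. Put $(\mathsf x,\mathsf p)=(X,\Pi)$ if $\eps=1$, and $(\mathsf x,\mathsf p)=(\Pi,-X)$ if $\eps=-1$. Then
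\[
\mathsf x'=\mathsf a\mathsf x+\mathsf b\mathsf p,\qquad\mathsf p'=-\mathsf a^T\mathsf p-\mathsf c\mathsf x,\qquad[\Phi,\tilde\Phi]=\mathsf p\cdot\tilde{\mathsf x}-\mathsf x\cdot\tilde{\mathsf p}.
\]
Fix a large $R$. For $\rho\ge R$ and $E\in[\frac12,1]$ we have $\mathsf a=O(\rho^{-1})$, the matrix $\mathsf b$ is bounded and uniformly positive, and $\mathsf c=(E-1+g/\rho+O(\rho^{-2}))\,\mathsf D^{\eps}$. Consider on $H^1_0(R,\infty)$ the quadratic form
\[
\int_R^\infty\big[(\mathsf x'-\mathsf a\mathsf x)\cdot\mathsf b^{-1}(\mathsf x'-\mathsf a\mathsf x)-\mathsf x\cdot\mathsf c\mathsf x\big]\,d\rho .
\]
It is norm continuous in $E$. For $E<1$ it is a compact perturbation of a coercive form, so its Morse index is finite and changes only where the form has a kernel.

For $E=1$, test it on $\mathsf x_0(\rho/t)$, where $0\ne\mathsf x_0\in C_c^\infty(1,2)$. As $t\to\infty$ the first term is $O(1/t)$ and the second tends to a negative constant. Dilates with disjoint supports show that the index tends to $\infty$ as $E\nearrow1$. Hence there is a sequence $e_j\nearrow1$ such that, at $E=e_j$, some nonzero decaying solution has $\mathsf x(R)=0$.

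\emph{Step 3: matching.} At $\rho=R$, write the regular space as $\mathsf p=\mathsf m_0(E)\mathsf x$ and the decaying space as $\mathsf p=\mathsf m_\infty(E)\mathsf x$. By \eqref{Green} this is possible for nonreal $E$ with $\re E>0$. So $\mathsf m_0$ is meromorphic near $(0,1]$, and $\mathsf m_\infty$ near $(0,1)$. Again by \eqref{Green}, both are symmetric, and $\mathsf m_0'<0<\mathsf m_\infty'$ at real points that are not poles.

Suppose some interval $(e,1)$ contained no eigenvalue. After increasing $e$, it contains no pole of $\mathsf m_0$ either. If the columns of $(\mathsf x_\infty,\mathsf p_\infty)$ form a local basis of the decaying space at $R$, then
\[
(\mathsf m_0-\mathsf m_\infty)^{-1}=\mathsf x_\infty(\mathsf m_0\mathsf x_\infty-\mathsf p_\infty)^{-1}
\]
is analytic on $(e,1)$. It is symmetric, and its derivative is positive definite off a discrete set. Each of its $d$ ordered eigenvalues is therefore strictly increasing and vanishes at most once. But the matrix is singular at every $e_j>e$, a contradiction.
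\end{proof}

\subsection{Completeness}

The large component of a state is the function of $\mathbf y$ obtained by superposing the fields $(\phi_+,\mathbf v_+)$ of its constituents. It has four components, like the wave function of two Pauli particles. For free particles of positive energy it determines the solution and obeys no constraint. The next theorem is the counterpart of this fact for the interacting system.

\begin{thm}\label{th:complete}
Let $0<m<M$ and $0<g<\frac12$. A state is uniquely determined by its large component at one time, and the large components of states are dense in $L^2(\R^3;\C^4)$.
\end{thm}

\begin{rmk}\label{rmk:sharp}
For $g\ge\frac12$ there is no nonzero admissible solution with $J=0$; see Appendix~\ref{app:ends}. Density then fails, and the singlet ground state is lost. So the condition $g<\frac12$ is sharp for every mass ratio.
\end{rmk}

The use of the Phragm\'en--Lindel\"of principle below follows Keldysh's approach to operator pencils; see \cite{Markus}. We need two facts about holomorphic functions.

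\begin{lemm}\label{lem:holo}
\emph{(a)} If $\Gamma$ is holomorphic near a closed disc of radius $r$ with real center $x_0$, and $|\Gamma(z)|\le C/|\im z|$ there, then $|\Gamma|\le3C/r$ on the concentric disc of radius $r/2$.

\emph{(b)} Let $\Gamma$ be holomorphic in $\re z>0$ and continuous up to the boundary. Suppose that $(1+z)\Gamma(z)$ is bounded and tends to $0$ as $z\to\pm i\infty$, and that $\re\Gamma(it)\ge0$ for real $t$. Then $\re\Gamma(it)\equiv0$.
\end{lemm}

\begin{proof}
For (a), apply the maximum principle to $(r^2-(z-x_0)^2)\Gamma(z)$, which is bounded by $2rC$ on the circle. For (b), Poisson's formula for $(1+z)\Gamma$ gives $x\Gamma(x)\to0$ as $x\to+\infty$. Poisson's formula for $\Gamma$ gives
\[
x\re\Gamma(x)=\frac1\pi\int\frac{x^2}{x^2+t^2}\re\Gamma(it)\,dt\ \longrightarrow\ \frac1\pi\int\re\Gamma(it)\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
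It suffices to work in one channel. Write \eqref{rad} with $E=z$ as $T(z)\Phi=0$, where $T(z)=D+B(z)-z$ and
\begin{equation}\label{DB}
D=\begin{bmatrix}\eps-U&-\partial_\rho-\sK/\rho\\ \partial_\rho-\sK/\rho&-\eps-U\end{bmatrix},\qquad B(z)=\frac{q}{\rho}\begin{bmatrix}0&\sP\\0&0\end{bmatrix}.
\end{equation}
For $J=0$ take $\omega=1+\eta U$. Let $\cS\Phi:=-(\sS Y,\sS X)$. This symmetric multiplication operator exchanges large and small components, and $\|\cS^{-1}\|\le1$.

For a function $\Phi$ that is not a solution, \eqref{mono} with $\delta=0$ holds after adding $\rho\re\overline{\cS\Phi}\cdot T(z)\Phi$ to its left side. If $\Phi$ is $O(\rho^\varsigma)$ at $0$ and $O(1/\rho)$ at $\infty$, integration gives
\begin{equation}\label{accr}
\re\la\cS\Phi,T(it)\Phi\ra\ge(\varkappa-g)\int_0^\infty\frac{|\Phi|^2}{\rho}\,d\rho,\qquad t\in\R,
\end{equation}
whenever the integral on the left converges.

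\emph{Step 1: uniqueness.} Write a state as $\Phi^\circ=\int\Phi_E\,d\mathfrak m(E)$, where $\mathfrak m$ is Lebesgue measure plus finitely many point masses, and $\Phi_E=0$ outside a compact subset of $(0,\infty)$. For $\re z\le0$ put
\[
\hat\Phi(z)=\int\frac{\Phi_E}{E-z}\,d\mathfrak m(E),\qquad\Xi=\int B(E)\Phi_E\,d\mathfrak m(E).
\]
The functions $\Phi^\circ$, $(1-z)\hat\Phi(z)$ and $\Xi/(1+U)$ are $O(\rho^\varsigma)$ at $0$. By Lemma~\ref{lem:ends}(c) and an integration by parts in $E$, they are $O(1/\rho)$ at $\infty$. These bounds are uniform in $z$.

With $N_0(z)=z+\eta^{-1}+U$ we have $B(z)-B(E)=(E-z)B(E)/N_0(z)$. Hence
\[
T(it)\hat\Phi(it)=\Phi^\circ+\Xi/N_0(it).
\]
For $\re z\ge0$ one has $|N_0(z)|\ge1+U$, and
\[
\Gamma(z):=\big\la\cS\hat\Phi(-\bar z),\ \Phi^\circ+\Xi/N_0(z)\big\ra
\]
is holomorphic there. By dominated convergence, $z\Gamma(z)\to\la\cS\Phi^\circ,\Phi^\circ\ra$ as $|z|\to\infty$. If the large component of $\Phi^\circ$ vanishes, this limit is zero. Then \eqref{accr} and Lemma~\ref{lem:holo}(b) give $\hat\Phi(it)=0$ for all $t$. A measure is determined by its Stieltjes transform, so the state is zero.

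\emph{Step 2: resolvent bounds.} Let $\re z\ge0$, with $z$ neither an eigenvalue nor in $[1,\infty)$. For $\varphi\in C_c^\infty(\R_+)$, let $\Phi=\cR(z)\varphi$ be the unique solution of $T(z)\Phi=\varphi$ that is regular at $0$ and decays at $\infty$. It is holomorphic in $z$. We claim that
\begin{equation}\label{res}
\|\cR(z)\varphi\|\le C_\varphi\frac{1+|z|}{|\im z|},\qquad\|\cR(it)\varphi\|\le\frac{C\,\|\cS\varphi\|}{1+|t|}.
\end{equation}

Equation \eqref{KG} now holds up to a source of norm at most $C_\varphi(1+|z|)$. Pair it with $X_1$, pair $T(z)\Phi=\varphi$ with $\Phi$, and add the imaginary parts. The terms with $q$ cancel as in Lemma~\ref{lem:Green}, and we get $|\im z|\int\mathfrak n(\bar\Phi,\Phi)\le C_\varphi(1+|z|)\|\Phi\|$. This gives the first bound.

For $z=it$, \eqref{accr} shows that $I:=\int|\Phi|^2/\rho\le C\|\Phi\|\|\cS\varphi\|$. Furthermore
\[
\im\la\Phi,\varphi\ra=-t\|\Phi\|^2+O(I),\qquad\re\la\eps(X,-Y),\varphi\ra=\|\Phi\|^2+O(I).
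\]
This gives the second bound. Since $z\cR(z)\varphi=-\varphi+\cR(z)(D+B(z))\varphi$, it also follows that
\begin{equation}\label{reslim}
it\,\cR(it)\varphi\to-\varphi\qquad\text{as }t\to\pm\infty.
\end{equation}

\emph{Step 3: removing the singularities.} Let $f\in L^2$ have zero small component and be orthogonal to every $\Phi^\circ$. We show that $\Gamma_\varphi(z):=\la f,\cR(z)\varphi\ra$ extends holomorphically to $\re z\ge0$.

By Lemmas~\ref{lem:ends}(c) and~\ref{lem:scatt}, the limits $\cR(E\pm i0)\varphi$ exist for $E>1$, locally uniformly in $(E,\rho)$. Their difference is a regular solution of \eqref{rad} and is smooth in $E$. By \eqref{res}, the limits also exist as $L^2$-valued distributions in $E$. Testing the difference with a function in $C_c^\infty(1,\infty)$ gives a wave packet, which is orthogonal to $f$. So the two boundary distributions of $\Gamma_\varphi$ agree, and $\Gamma_\varphi$ continues across $(1,\infty)$; see \cite[Section~3.1]{Hor}.

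At an eigenvalue $E_0$, \eqref{res} and Lemma~\ref{lem:holo}(a) allow at most a simple pole. Its residue is $\la f,\Phi\ra$, where $\Phi$ is a weak $L^2$ limit point of $i\delta\,\cR(E_0+i\delta)\varphi$ as $\delta\searrow0$. This $\Phi$ solves \eqref{rad}, and it is regular by Lemma~\ref{lem:ends}(a). It is thus a bound state or zero, and the residue vanishes. After this, $z=1$ is an isolated singularity, and the same argument removes it.

\emph{Step 4: density.} By \eqref{res} and Lemma~\ref{lem:holo}(a), $\Gamma_\varphi$ grows at most polynomially. The Phragm\'en--Lindel\"of principle and \eqref{res} then give
\[
|(1+z)\Gamma_\varphi(z)|\le C\|f\|\|\cS\varphi\|\qquad(\re z\ge0).
\]
Choose $\varphi_j\in C_c^\infty$ with zero large component and $\cS\varphi_j\to f$. Then $(1+z)\Gamma_{\varphi_j}$ converges uniformly to a function $(1+z)\Gamma$. This function tends to $0$ at $\pm i\infty$, by \eqref{reslim} and $\la f,\varphi_j\ra=0$. By \eqref{res}, $\cR(it)\varphi_j$ has an $L^2$ limit $\Phi_t$. By \eqref{accr} and Fatou's lemma,
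\[
\re\Gamma(it)=\lim_j\re\la\cS\varphi_j,\cR(it)\varphi_j\ra\ge(\varkappa-g)\int_0^\infty\frac{|\Phi_t|^2}\rho\,d\rho .
\]
Lemma~\ref{lem:holo}(b) gives $\Phi_t=0$. Since $T(it)\Phi_t=\cS^{-1}f$ in the sense of distributions, $f=0$.
\end{proof}

\subsection{Fine structure, hyperfine structure, and recoil}

In the next theorem the upper sign belongs to $J=|\kappa|$ and the lower sign to $J=|\kappa|-1$. We abbreviate $\ED=\ED_{n\kappa}$, $s=s_\kappa$, $l=l(\kappa)$, and $\nu=mM/(m+M)^2$.

\begin{thm}\label{th:asymp} Fix $(n,\kappa,J)$.

\emph{(a)} For fixed $g\in(0,\frac12)$, as $m/M\to0$,
\begin{equation}\label{heavy}
w_{n\kappa J}=M+m\ED+\frac{m^2}{M}\left[\frac{1-(\ED)^2}{2}\pm\frac{2g\kappa\,(2\kappa\ED-1)\,(1-(\ED)^2)^{3/2}}{(2J+1)\,s\,(4s^2-1)}+o(1)\right].
\end{equation}

\emph{(b)} As $g\to0$, uniformly in $m/M\in(0,1)$,
\begin{equation}\label{weak}
w_{n\kappa J}=m+M-\frac{\mu g^2}{2n^2}+\mu g^4\Big[\frac{3-\nu}{8n^4}+\frac{\theta_{\kappa J}}{n^3}+o(1)\Big],
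\end{equation}
where
\begin{equation}\label{theta}
\theta_{\kappa J}=\begin{cases}
-\dfrac{1}{4J(J+1)}\left(2J+1+\sgn\kappa\,\sqrt{1-\dfrac{16\nu J(J+1)}{(2J+1)^2}}\,\right)&\text{if }l=J\ge1,\\[3ex]
-\dfrac1{2|\kappa|}\pm\dfrac{2\nu}{(2J+1)(2l+1)}&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}
The first term in the bracket of \eqref{heavy} is the so-called lower-order recoil correction of QED \cite{Sha85}. The second is Breit's relativistic hyperfine shift \cite{Breit} for a nucleus with the Dirac magnetic moment. For the ground state it gives the splitting $\frac83\frac{m^2}{M}\frac{g^4}{s(2s-1)}$. Formula \eqref{weak} is the spectrum obtained in first-order perturbation theory from the Breit--Fermi Hamiltonian; cf.\ \cite{BG,CBWV}.
\end{rmk}

The term $B$ in \eqref{DB} is not small relative to $D$ in either limit, because $q\to1$ as $\rho\searrow0$ for all $\eta,g>0$. We therefore argue by compactness.

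\begin{lemm}\label{lem:apriori}
Fix a channel and $g_0<\frac12$. There is a constant $C$ such that, for $0<g\le g_0$ and $0\le\eta<1$, every real eigenfunction with $\|\Phi\|=1$ satisfies
\begin{gather}
\|G\|+\|F/\rho\|+\|F'\|\le Cg,\qquad\|G/\rho\|+\|G'\|\le Cg^2,\label{ap1}\\
1-E\le\int_0^\infty U|F|^2\,d\rho+C\eta g^4.\label{ap2}
\end{gather}
\end{lemm}

\begin{proof}
Multiply the equations \eqref{rad} by $\sS_0X/\rho$ and $\sS_0Y/\rho$, and integrate by parts. This gives
\[
\int\frac{X\cdot\sS_0(\sK-\frac12)X}{\rho^2}\le\Big\|\frac X\rho\Big\|\,\|N_{-\eps}Y\|,\qquad
\int\frac{Y\cdot\sS_0(\sK-q\sP+\frac12)Y}{\rho^2}\le\Big\|\frac Y\rho\Big\|\,\|N_{\eps}X\|.
\]
The two quadratic forms on the left are bounded below by $L$ and $L-1$ if $J\ge1$, and by $\frac12$ and $\frac12$ if $J=0$. In both cases the product of the constants is at least $\frac14>g_0^2$. By Lemma~\ref{lem:low}, $0<1-E\le4g^2$ and $E>0$. Hence
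\[
\|N_-G\|\le2\|G\|+g\|G/\rho\|,\qquad\|N_+F\|\le4g^2+g\|F/\rho\|.
\]
Solving the two resulting linear inequalities, we find
\[
\|F/\rho\|\le C(\|G\|+g^3),\qquad\|G/\rho\|\le C(g\|G\|+g^2).
\]
Next integrate \eqref{FG} and use $q\le\eta U$:
\[
\|G\|^2+(1-E)\|F\|^2\le\int U|F|^2+\eta g\,\|F/\rho\|\|G/\rho\|.
\]
The right side is at most $Cg(\|G\|+g^3)$, so $\|G\|\le Cg$. All the claims follow; the derivatives are estimated from \eqref{rad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Let $\Phi^{\mathrm D}$ be a normalized real Dirac--Coulomb eigenfunction of the channel, with components $(F^{\mathrm D}e_\kappa,G^{\mathrm D}e_\kappa)$ and eigenvalue $\ED$. Pairing $T(E)\Phi=0$ with it gives the exact identity
\begin{equation}\label{compare}
(E-\ED)\,\la\Phi^{\mathrm D},\Phi\ra=\int_0^\infty\frac{\eta g}{1+\eta(E+U)}\;\frac{X_1^{\mathrm D}}{\rho}\,\frac{Y_1}{\rho}\;d\rho .
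\end{equation}
We shall also use that $\int|F|^2/\rho$ is weakly sequentially continuous on $H_0^1(\R_+)$.

(a) Let $\eta\to0$ and $E=E_{n\kappa J}$. By Theorem~\ref{th:levels}, $E\to\ED$. By \eqref{ap1}, every sequence of normalized eigenfunctions has a subsequence that converges weakly in $H_0^1$. The limit solves the Dirac--Coulomb equation, so it equals $c\,\Phi^{\mathrm D}$, and $c\ne0$ by \eqref{ap2}. Now divide \eqref{compare} by $\eta$. The factor $Y_1/\rho$ converges weakly in $L^2$, and the product of the other factors converges strongly. Hence
\[
\frac{E-\ED}{\eta}\ \longrightarrow\ g\int_0^\infty\frac{X_1^{\mathrm D}Y_1^{\mathrm D}}{\rho^2}\,d\rho=\frac{g\,\eps|\kappa|}{2J+1}\int_0^\infty\frac{F^{\mathrm D}G^{\mathrm D}}{\rho^2}\,d\rho .
\]
By \eqref{kappas}, $\eps|\kappa|=\pm\kappa$. The last integral is classical \cite{Breit,Sha91}:
\[
\int_0^\infty\frac{F^{\mathrm D}G^{\mathrm D}}{\rho^2}\,d\rho=\frac{(2\kappa\ED-1)(1-(\ED)^2)^{3/2}}{s(4s^2-1)} .
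\]
Finally $\eta\sim2m/M$, and \eqref{vars} gives $w=M+mE+\frac{m^2}{2M}(1-E^2)+O(m^3/M^2)$. This proves \eqref{heavy}.

(b) Consider any sequence of normalized real eigenfunctions with $g\to0$, $\eta\to\eta_*\in[0,1]$, and $(1-E)/g^2\to e>0$. By \eqref{ap1}, the functions $g^{-1/2}F(x/g)$ and $g^{-3/2}G(x/g)$ are bounded in $H^1_0(\R_+,dx)$. Along a subsequence they have weak limits $F_*$ and $G_*$, and $F_*\ne0$ by \eqref{ap2}. Since $q\le g^2/x$, the components of the limits along each $e_\kappa$ satisfy
\[
F_*'=-\frac\kappa xF_*+2G_*,\qquad G_*'=\frac\kappa xG_*-\Big(\frac1x-e\Big)F_* .
\]
Eliminating $G_*$ gives the radial Schr\"odinger equation of hydrogen, with angular momentum $l(\kappa)$ and energy $-e$. So $e$ is one of Bohr's values $1/(2j^2)$, $j\in\mathbb N$.

The function $\eta\mapsto(1-E_{n\kappa J}(\eta))/g^2$ is continuous, and its value at $0$ tends to $1/(2n^2)$. By what we have just shown, a given positive number that is not a Bohr value is not in its range once $g$ is small. It therefore tends to $1/(2n^2)$ uniformly in $\eta$.

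Take now $E=E_{n\kappa J}$, and define $\theta$ by
\[
E=1-\frac{g^2}{2n^2}+\frac{3g^4}{8n^4}+\frac{g^4\theta}{n^3}.
\]
For the Sommerfeld value \eqref{Somm}, the corresponding quantity is $-1/(2|\kappa|)+O(g^2)$. In the next two paragraphs $\kappa$ and $\kappa'$ run over the values \eqref{kappas} with $l<n$. Let $f_{nl}$ be the normalized reduced radial functions of hydrogen. Then
\[
F_*=\sum_\kappa c_\kappa f_{nl(\kappa)}\,e_\kappa,\qquad G_*=\sum_\kappa c_\kappa S_\kappa\,e_\kappa,\qquad S_\kappa:=\tfrac12\Big(\frac d{dx}+\frac\kappa x\Big)f_{nl(\kappa)},
\]
with $c\ne0$. We use two elementary properties of these functions. The ladder operator $\frac d{dx}+\frac\kappa x-\frac1\kappa$ maps $f_{nl(\kappa)}$ to a multiple of $f_{nl(-\kappa)}$, or to zero. Also
\[
\int_0^\infty\frac{f_{nl}f_{nl'}}{x^2}\,dx=\frac{2\delta_{ll'}}{n^3(2l+1)} .
\]
Since $l(\kappa')-l(\kappa)$ is even and $l(-\kappa)-l(\kappa)$ is odd, it follows that
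\[
n^3\int_0^\infty\frac{S_\kappa f_{nl(\kappa')}}{x^2}\,dx=\frac{\delta_{l(\kappa)l(\kappa')}}{\kappa\,(2l(\kappa)+1)} .
\]

The explicit formulas for $F^{\mathrm D}$ and $G^{\mathrm D}$ show that their rescaled versions converge to $f_{nl(\kappa)}$ and $S_\kappa$ in $L^2((1+x^{-2})dx)$. Divide \eqref{compare} by $g^4$ and pass to the limit for each $\kappa$, noting that $\eta/(1+\eta)=2\nu$. Because $c\ne0$, $\theta$ converges. Its limit is an eigenvalue, with eigenvector $c$, of the matrix
\[
\Theta_{\kappa\kappa'}=-\frac{\delta_{\kappa\kappa'}}{2|\kappa|}+\frac{2\nu\,\eps\sqrt{|\kappa\kappa'|}}{(2J+1)(2l(\kappa)+1)\,\kappa'}\;\delta_{l(\kappa)l(\kappa')},
\]
taken at the limiting value of $\nu$. Hence the distance from $\theta$ to the spectrum of $\Theta(\nu)$ tends to zero uniformly in $\nu$.

The eigenvalues of $\Theta$ are the numbers \eqref{theta}. When there are two, they are distinct for all $\nu\in[0,\frac14]$. Indeed, for $\eps=1$ the square root in \eqref{theta} is at least $1/(2J+1)$. For $\eps=-1$ the matrix is diagonal, and its entries differ by $\frac1{2L^2}-\frac{4\nu}{4L^2-3}>0$. Since $\theta$ is continuous in $\nu$, it stays near the branch that starts from $-1/(2|\kappa|)$ at $\nu=0$. This branch is $\theta_{\kappa J}$. Expanding $w=(m+M)\sqrt{1+2\nu(E-1)}$ now gives \eqref{weak}.
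\end{proof}

\section{Summary and outlook}\label{sec:out}

For $Z\le68$ and any nucleus heavier than the electron, the covariant equations \eqref{TBDE} define a quantum theory of the two-body system, without a cutoff and without a choice of boundary condition. It has a positive scalar product, a self-adjoint mass operator, a complete set of states, and a unitary action of the Poincar\'e group. Its bound states are those of hydrogen, and the formulas of Bohr and of Sommerfeld are both limits of its mass spectrum. In this sense the test electron approximation can be dispensed with in special relativity.

Several things have not been done. Our nucleus is a point particle with the Dirac magnetic moment. That suits muonium, but a proton has an anomalous moment and a size. Anomalous moments regularize the one-body problem (cf.\ \cite{KTT}), and it would be interesting to know whether they remove the restriction $Z\le68$. The equations contain no photons, so the Lamb shift and the higher recoil corrections of QED are absent. We have proved positivity of the scalar product, but not pointwise positivity of a covariant two-particle current, which is a stronger property asked for in \cite{Lie}. Finally, gravity is left out. We know of no general-relativistic counterpart of \eqref{TBDE} that has the Hamiltonians of \cite{KTT} as its test electron limit.

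\appendix

\section{Reduction to the radial system}\label{app:red}

\subsection{The rest frame}
Apply $\gamma_1\cdot p_1+m$ to the first equation of \eqref{TBDE}, apply $\gamma_2\cdot p_2+M$ to the second, and subtract. The result is $(p_1^2-p_2^2-m^2+M^2)\cosh\Delta\,\psi=0$. For $P=(w,\mathbf 0)$ this means $\psi=e^{-iw_1t_1-iw_2t_2}\psi_0(\mathbf r)$, with $w_1+w_2=w$ and $w(w_1-w_2)=m^2-M^2$.

Let $H_1,H_2$ be the two free Dirac Hamiltonians, and let $\Delta'=\beta_1\beta_2\Delta=\frac14(1-\boldsymbol\alpha_1\cdot\boldsymbol\alpha_2)\ln h$. Multiply the two equations by $\beta_1$ and $\beta_2$. Their sum and difference are
\[
we^{\Delta'}\psi_0=H_0\,e^{-\Delta'}\psi_0,\qquad(w_1-w_2)e^{-\Delta'}\psi_0=(H_1-H_2)e^{\Delta'}\psi_0 .
\]
The first is \eqref{rest} for $\chi=e^{-\Delta'}\psi_0$. It implies the second, since $(H_1-H_2)H_0=m^2-M^2$.

\subsection{Proof of Proposition~\ref{prop:red}}
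Use the chiral representation, in which $\boldsymbol\alpha$ acts as $\boldsymbol\sigma$ on chirality $\mathrm R$ and as $-\boldsymbol\sigma$ on chirality $\mathrm L$, while $\beta$ exchanges the two. With $\mathsf s$ the unit spin singlet, write
\[
\chi=\sum_\pm\Big[\frac{\mathrm{RR}\pm\mathrm{LL}}{\sqrt2}\otimes(ia_\pm+\mathbf u_\pm\cdot\boldsymbol\sigma_1)\,\mathsf s+\frac{\mathrm{RL}\pm\mathrm{LR}}{\sqrt2}\otimes(ib_\pm+\mathbf v_\pm\cdot\boldsymbol\sigma_1)\,\mathsf s\Big].
\]
Since $\boldsymbol\sigma_2\mathsf s=-\boldsymbol\sigma_1\mathsf s$, the operators $-i\boldsymbol\sigma_1\cdot\nabla$ and $-i\boldsymbol\sigma_2\cdot\nabla$ send a pair $(a,\mathbf u)$ to $(-\dv\mathbf u,\nabla a+\curl\mathbf u)$ and $(\dv\mathbf u,-\nabla a+\curl\mathbf u)$. The matrix $(1-\boldsymbol\alpha_1\cdot\boldsymbol\alpha_2)/2$ equals $2,0,-1,1$ on $a,\mathbf u,b,\mathbf v$. With $\mu_\pm=M\pm m$, equation \eqref{rest} therefore reads
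\begin{equation}\label{sixteen}
\begin{aligned}
wh^2a_\pm&=-2\dv\mathbf u_\mp+\mu_\pm b_\pm,&\qquad w\mathbf u_\pm&=2\nabla a_\mp+\mu_\pm\mathbf v_\pm,\\
wh^{-1}b_\pm&=\mu_\pm a_\pm,& wh\mathbf v_\pm&=2\curl\mathbf v_\mp+\mu_\pm\mathbf u_\pm .
\end{aligned}
\end{equation}
The last equation implies $\mu_\pm\dv\mathbf u_\pm=w\dv(h\mathbf v_\pm)$. Put $\phi_\pm=\mu_\mp a_\pm/w$, and eliminate $b$ and $\mathbf u$:
\[
(w^2h-\mu_\pm^2)\mathbf v_\pm=2w(\curl\mathbf v_\mp+\nabla\phi_\mp),\qquad(w^2h-\mu_\pm^2)\phi_\pm=-2wh^{-1}\dv(h\mathbf v_\mp).
\]
Now $w^2h-\mu_\pm^2=2mMN_\pm$, $w\nabla_{\mathbf r}=mM\nabla_{\mathbf y}$, and $q=-\rho\,\partial_\rho h/h$. This gives \eqref{eight}. The steps are reversible because $\mu_-\ne0$, and $\chi$ is recovered from
\begin{equation}\label{recover}
a_\pm=\frac{w}{\mu_\mp}\phi_\pm,\qquad b_\pm=\frac{\mu_\pm}{\mu_\mp}\,h\,\phi_\pm,\qquad\mathbf u_\mp=\frac{\mu_\mp}w\Big(\mathbf v_\mp+\frac{\eta}{1\mp\eta}\nabla_{\mathbf y}\phi_\pm\Big).
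\end{equation}

Let $\mathcal Y$ be a normalized spherical harmonic of degree $J$, and let $\mathbf Z=\rho\nabla\mathcal Y/L$. The channel with sign $\eps$ consists of the fields
\[
\rho\phi_\eps=X_1\mathcal Y,\qquad\rho\mathbf v_\eps=-X_2\,\hat{\mathbf y}\times\mathbf Z,\qquad\phi_{-\eps}=0,\qquad\rho\mathbf v_{-\eps}=Y_1\mathcal Y\hat{\mathbf y}+Y_2\mathbf Z .
\]
The terms with $\mathbf Z$ are absent for $J=0$. The standard formulas for vector spherical harmonics give
\begin{gather*}
\rho\nabla\phi_\eps=\Big(X_1'-\frac{X_1}\rho\Big)\mathcal Y\hat{\mathbf y}+\frac{LX_1}{\rho}\mathbf Z,\qquad
\rho\curl\mathbf v_\eps=\frac{LX_2}\rho\mathcal Y\hat{\mathbf y}+X_2'\,\mathbf Z,\\
\rho\curl\mathbf v_{-\eps}=\Big(Y_2'-\frac{LY_1}{\rho}\Big)\hat{\mathbf y}\times\mathbf Z,\qquad
\rho\dv\mathbf v_{-\eps}=\Big(Y_1'+\frac{Y_1-LY_2}{\rho}\Big)\mathcal Y,
\end{gather*}
and $\dv\mathbf v_\eps=0$. Substitution in \eqref{eight} yields \eqref{rad}.\qed

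\subsection{Proof of \eqref{flux}}
By \eqref{rest} and \eqref{sixteen},
\[
\chi^\dagger\big(W(\tilde w)-W(w)\big)\tilde\chi=2\dv\sum_\pm\big(\bar{\mathbf u}_\mp\tilde a_\pm-\bar a_\pm\tilde{\mathbf u}_\mp+\tilde{\mathbf v}_\mp\times\bar{\mathbf v}_\pm\big).
\]
By \eqref{recover}, $\rho a_\eps=(w/\mu_{-\eps})X_1\mathcal Y$ and $\rho\,\hat{\mathbf y}\cdot\mathbf u_{-\eps}=(\mu_{-\eps}/w)\Pi_1\mathcal Y$. Also $r^2/(\rho\tilde\rho)=w\tilde w/(mM)^2$. So the flux through the sphere $r=R$ is the right side of \eqref{flux}. For regular solutions the flux through a small sphere is $O(r^{2\varsigma-1})$, which tends to zero.

\section{The radial system at its endpoints}\label{app:ends}

We prove Lemma~\ref{lem:ends} and Remark~\ref{rmk:sharp}, using the standard theory of linear systems at singular points \cite{CL}.

\subsection{The origin}
For $\eta>0$ the origin is a singular point of the first kind, and $q(0)=1$. The residue matrix $\left[\begin{smallmatrix}\sK&g\\-g&\sP-\sK\end{smallmatrix}\right]$ does not depend on $E$ or $\eta$. Its eigenvalues $\lambda$ are the zeros of the determinant of
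\[
(\lambda+\sK-\sP)(\lambda-\sK)+g^2=\begin{bmatrix}\lambda(\lambda-1)-L^2+g^2&0\\L&\lambda^2-L^2+g^2\end{bmatrix}.
\]
They are
\[
\tfrac12\pm\sqrt{(J+\tfrac12)^2-g^2}\qquad\text{and, if }J\ge1,\qquad\pm\sqrt{L^2-g^2}.
\]
For $g<\frac12$, exactly $d$ of them exceed $\frac12$, and the others are smaller than $\frac12$. For $\eta=0$ the exponents are $\pm s_\kappa$, with $s_\kappa>\sqrt3/2$. This gives the dimension of the regular space, the bound $O(\rho^\varsigma)$, holomorphy in $E$, and continuity for $\eta>0$.

For continuity at $\eta=0$, use Lemma~\ref{lem:mono} with $\delta=0$, and with $\omega=1/\rho$ if $J=0$. Since $\varkappa>g$, there are $\rho_0\in(0,1)$ and $c>0$ such that $\rho\cQ_0'\ge c|\Phi|^2$ on $(0,\rho_0]$, uniformly in $\eta$ and for bounded $E$. A regular solution has $\cQ_0(0+)=0$, so
\[
\int_0^{\rho_0}\frac{|\Phi|^2}{\rho}\,d\rho\le C|\Phi(\rho_0)|^2 .
\]
By Fatou's lemma this bound passes to limits as $(E,\eta)\to(E_0,0)$. At $\eta=0$ only regular solutions satisfy it. Hence every limit point of the regular spaces in the Grassmannian is the regular space at $(E_0,0)$.

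If $\Phi$ is regular, then $\chi$ is admissible by \eqref{recover}. Conversely, if $\chi$ is admissible, then $\Phi$ and $X_1/\rho$ lie in $L^2(0,1)$, because $h$ is of order $1/\rho$. For $J\ge1$ the non-regular exponents are below $-0.9$, so $\Phi\in L^2(0,1)$ already forces regularity. For $J=0$ a non-regular solution has $X_1\sim c\rho^\lambda$ with $c\ne0$ and $\lambda<\frac12$, so $X_1/\rho\notin L^2(0,1)$. This proves (a).

If $J=0$ and $g>\frac12$, every nonzero solution has $X_1=\rho^{1/2}(c_1\rho^{it}+c_2\rho^{-it}+o(1))$, with $t=\sqrt{g^2-1/4}$ and $(c_1,c_2)\ne0$. For $g=\frac12$ the bracket is $c_1+c_2\ln\rho+o(1)$. In both cases $X_1/\rho\notin L^2(0,1)$, which proves Remark~\ref{rmk:sharp}.

\subsection{Infinity}
Since $q/\rho=O(\rho^{-2})$, the system has the form $\Phi'=(\mathcal A_0+\mathcal A_1/\rho+O(\rho^{-2}))\Phi$, with coefficients analytic in $1/\rho$ and
\[
\mathcal A_0=\begin{bmatrix}0&E+\eps\\\eps-E&0\end{bmatrix},\qquad\mathcal A_1=\begin{bmatrix}\sK&g\\-g&-\sK\end{bmatrix}.
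\]
One has $\mathcal A_0^2=1-E^2$ and $\mathcal A_0\mathcal A_1+\mathcal A_1\mathcal A_0=-2gE$. For $E\notin[1,\infty)$ the matrix $\mathcal A_0$ has $d$ eigenvalues on either side of the imaginary axis. The resulting exponential dichotomy gives (b).

For $E$ near $(1,\infty)$, the anticommutator shows that the diagonal blocks of $\mathcal A_1$ on the eigenspaces $\mathcal A_0=\pm ik$ are the scalars $\pm igE/k$. For any $j$, a substitution polynomial in $1/\rho$ and analytic in $E$ therefore brings the coefficient matrix to the form $\mathrm{diag}(i\vartheta',-i\vartheta')+O(\rho^{-j})$. The Volterra equation on a half-line then produces the solutions in (c). Those with the factor $e^{\pm i\vartheta}$ are continuous in $E$ for $\pm\im E\ge0$, and they decay for $\pm\im E>0$. Taking $j$ large justifies any fixed number of derivatives of the remainder.

For $E=1$ put $x=\sqrt{8g\rho}$ and $G=2g\hat G/x$. The system for $(F,\hat G)$ in the variable $x$ has the same form, now with
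\[
\mathcal A_0=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad\mathcal A_1=\begin{bmatrix}2\eps\sK&0\\0&1-2\eps\sK\end{bmatrix},\qquad\mathcal A_0\mathcal A_1+\mathcal A_1\mathcal A_0=\mathcal A_0 .
\]
Hence every nonzero solution has $F=x^{1/2}(\xi_+e^{ix}+\xi_-e^{-ix}+O(1/x))$ with $(\xi_+,\xi_-)\ne0$. This proves (d).\qed

\end{document}
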